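\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\GL}{\mathrm{GL}_d(\R)}

\title{Gabor frames for all dilations at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a 1989 theorem of Feichtinger and Gr\"ochenig, a well localized window generates a Gabor frame on every sufficiently fine Delone set. The admissible sets and the frame bounds depend on the shape of the window. We show that this dependence can be removed in every dimension $d$. On one explicit quasicrystal, suitably scaled, all linear dilates of a window in the Feichtinger algebra generate nearly tight frames with common bounds. A lattice can take the place of the quasicrystal if and only if $d\le 2$, and no set has this property once chirps are allowed as well. Geometrically, we find a set that has between $1$ and $N$ points in every translate of every product $K\times K^\circ$ of a symmetric convex body with its polar. As an application, the same set discretizes wavelet, curvelet and wave atom transforms.
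\end{abstract}

\maketitle

\section{Introduction}

In 1989, Feichtinger and Gr\"ochenig \cite{FG} proved the basic existence theorem for irregular Gabor frames. We state it as follows; the notation is recalled in Section~\ref{sec:results}.

\begin{theorem}[\bf Sampling Theorem]\label{thm:FG}
For every nonzero $g\in S_0(\R^d)$ there is $h>0$ with the following property. If $\Lambda\subseteq\R^{2d}$ has at least one and at most $N$ points in every cube of side $h$, then $\G(g,\Lambda)$ is a frame for $L^2(\R^d)$, with bounds depending only on $g$ and $N$.
\end{theorem}

This theorem treats one window at a time. If we keep the lattice $\delta\Z^{2d}$ fixed and stretch the window, the lower frame bound tends to zero and the upper one to infinity. Yet stretched and rotated copies of a single window are the building blocks of adaptive, multiscale and directional transforms. This raises the following question.

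\begin{question}\label{q}
Is there a set $\Lambda\subseteq\R^{2d}$ on which the windows $|\det A|^{-1/2}g(A^{-1}\cdot)$, $A\in\GL$, all generate frames with common bounds?
\end{question}

For $d=1$ the required geometry is classical. An admissible lattice is evenly distributed in all axis parallel rectangles of a given large area \cite{Sk}. Holighaus and Koliander \cite{HK} used such a lattice to sample continuous wavelet transforms on the line, and theirs is the closest earlier work that we know. Sets with the analogous property for axis parallel boxes exist in all dimensions \cite{SW,SS}, and they take care of diagonal matrices $A$.

For the full linear group, two known theorems point towards a negative answer. The first is Margulis' solution \cite{Ma} of the Oppenheim conjecture, which, as we shall see, excludes every lattice when $d\ge3$. The second concerns Danzer's problem, which asks for a set of finite density meeting every convex set of volume one. Gowers \cite{Go} asked whether a set can meet all these convex sets in a nonzero but bounded number of points. Solan, Solomon and Weiss \cite{SSW} proved that it cannot.

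We show that the answer to Question~\ref{q} is nevertheless positive in every dimension. The frames can be made nearly tight, and a coarser copy of the same set gives nearly orthonormal Riesz sequences. The result is sharp in two respects: lattices suffice exactly when $d\le2$, and the group of dilations cannot be enlarged by chirps. Along the way we answer Gowers' question positively for the bodies $K\times K^\circ$.

Our set is a model set in the sense of Y.~Meyer \cite{Me}. It rests on a quadratic form over $\Z[\sqrt2]$ that is indefinite while its Galois conjugate is definite. This device is classical in the construction of cocompact arithmetic groups \cite{Bo}. Model sets have been studied through their orbits under linear groups in \cite{MS,RSW}, and Gabor frames on model sets, for a fixed window, in \cite{Kr,Mat}.

The scope of the paper is limited in three ways. We do not know of a place where Question~\ref{q} has been posed for $d\geq2$. Danzer's problem itself is not decided here. Finally, our frames have large density and our Riesz sequences have small density, whereas for a single window one can approach the critical density; see \cite{BV}. We do not know whether this is possible for all dilations at once when $d\ge2$.

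Section~\ref{sec:results} introduces a density that takes dilations into account and states the results. In Section~\ref{sec:density} we use this density to characterize the sets in Question~\ref{q}, and we give examples. Section~\ref{sec:proofs} contains the proofs of the theorems on Gabor systems, and Section~\ref{sec:packets} treats wave packets. The appendix collects some standard estimates.

\section{Notation and statement of results}\label{sec:results}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the $L^2$ norm and the operator norm, and $\#$ for cardinality. The Fourier transform is $\hat f(\omega)=\int f(t)e^{-2\pi i t\cdot\omega}\,dt$. The cube of side $R$ centered at $z$ is $Q_R(z)=z+[-R/2,R/2)^{2d}$. Lattices always have full rank.

\begin{definition}
A family $\{f_i\}$ in $L^2(\R^d)$ is a {\bf frame} with bounds $0<a\le b<\infty$ if
\[
a\|f\|^2\le\sum_i|\langle f,f_i\rangle|^2\le b\|f\|^2\qquad\text{for all }f\in L^2(\R^d).
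\]
A number $b$ satisfying the second inequality is a {\bf Bessel bound}. The family is a {\bf Riesz sequence} with bounds $a,b$ if
\[
a\sum_i|c_i|^2\le\Big\|\sum_i c_if_i\Big\|^2\le b\sum_i|c_i|^2
\]
for all finitely supported sequences $(c_i)$.
\end{definition}

For $z=(x,\xi)\in\R^{2d}$ let $\pi(z)f(t)=e^{2\pi i\xi\cdot t}f(t-x)$. The {\bf Gabor system} with window $g$ on the set $\Lambda$ is $\G(g,\Lambda)=\{\pi(\lambda)g\}_{\lambda\in\Lambda}$. The {\bf short-time Fourier transform} is $V_gf(z)=\langle f,\pi(z)g\rangle$, and it satisfies $\|V_gf\|=\|f\|\,\|g\|$. With $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$, the {\bf Feichtinger algebra} $S_0(\R^d)$ consists of those $g\in L^2(\R^d)$ for which $V_\varphi g\in L^1(\R^{2d})$. We refer to \cite{G} for these notions.

For $A\in\GL$ put
\[
D_Af(t)=|\det A|^{-1/2}f(A^{-1}t),\qquad \widetilde A(x,\xi)=(Ax,A^{-T}\xi).
\]
Then $D_A\pi(z)=\pi(\widetilde Az)D_A$. Consequently,
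\begin{equation}\label{eq:cov}
\G(D_Ag,\Lambda)\ \text{ is unitarily equivalent to }\ \G(g,\widetilde A^{-1}\Lambda).
\end{equation}

\begin{definition}
A set $\Lambda\subseteq\R^{2d}$ is {\bf dilation stable} for $g$ if the systems $\G(D_Ag,\Lambda)$, $A\in\GL$, are frames with common bounds. The {\bf lower and upper dilation densities} of $\Lambda$ are
\[
D_*^-(\Lambda)=\liminf_{R\to\infty}\,\inf_{A,z}\frac{\#(\widetilde A\Lambda\cap Q_R(z))}{R^{2d}},\qquad
D_*^+(\Lambda)=\limsup_{R\to\infty}\,\sup_{A,z}\frac{\#(\widetilde A\Lambda\cap Q_R(z))}{R^{2d}},
\]
where $A\in\GL$ and $z\in\R^{2d}$. If they agree, we write $D_*(\Lambda)$.
\end{definition}

\begin{remark}\label{rem:density}
With $A=I$ only, these are the Beurling densities. Note that $D_*^+(\Lambda)<\infty$ if and only if the sets $\widetilde A\Lambda$ have a uniformly bounded number of points in unit cubes. Also, $D_*^-(\Lambda)>0$ if and only if, for some $R$, every $\widetilde A\Lambda$ meets every cube of side $R$.
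\end{remark}

\begin{example}
For $A=tI$ we have $\widetilde A\Z^{2d}=t\Z^d\times t^{-1}\Z^d$. Letting $t\to0$ shows that $D_*^-(\Z^{2d})=0$ and $D_*^+(\Z^{2d})=\infty$.
\end{example}

We now define our set. Let $\theta=2^{1/4}$, and let $\sigma_1,\sigma_2,\sigma_3$ be the embeddings of $\Q(\theta)$ in $\C$ that send $\theta$ to $\theta$, $-\theta$ and $i\theta$. They act coordinatewise on vectors. Put
\begin{equation}\label{eq:set}
\Lambda_d=\big\{(\sigma_1u,\sigma_2u):\ u\in\Z[\theta]^d,\ |\sigma_3u|\le r_d\big\}\subseteq\R^{2d},
\end{equation}
where $r_d$ is the radius of the ball in $\C^d$ of volume $(16\sqrt2)^d$. Our main result is the following.

\begin{theorem}[\bf Sampling Theorem for All Dilations]\label{thm:main}
Let $d\ge1$, let $g\in S_0(\R^d)$ with $\|g\|=1$, and let $0<\epsilon<1$. There is $\delta_0>0$ such that the following statements hold.

\smallskip
\noindent (1) If $0<\delta\le\delta_0$, then for all $A\in\GL$ and $f\in L^2(\R^d)$,
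\[
(1-\epsilon)\|f\|^2\le\delta^{2d}\sum_{\lambda\in\delta\Lambda_d}|\langle f,\pi(\lambda)D_Ag\rangle|^2\le(1+\epsilon)\|f\|^2 .
\]

\noindent (2) If $\delta\ge1/\delta_0$, then for all $A\in\GL$ the system $\G(D_Ag,\delta\Lambda_d)$ is a Riesz sequence with bounds $1-\epsilon$, $1+\epsilon$.

\smallskip
\noindent (3) For every $\delta>0$, the set $\delta\Lambda_d$ splits into finitely many parts, on each of which all the windows $D_Ag$ generate Riesz sequences with bounds $1-\epsilon$, $1+\epsilon$.
\end{theorem}

The geometric form of this theorem should be compared with the negative result of \cite{SSW}. Here $K^\circ$ denotes the polar body of $K$.

\begin{theorem}\label{thm:danzer}
There are $t>0$ and $N$, depending only on $d$, such that
\[
1\le\#\big(t\Lambda_d\cap(z+K\times K^\circ)\big)\le N
\]
for every $z\in\R^{2d}$ and every origin symmetric convex body $K\subseteq\R^d$.
\end{theorem}

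The next two results show that Theorem~\ref{thm:main} cannot be improved in the two most obvious ways.

\begin{theorem}\label{thm:lattice}
For $d\le2$, Theorem~\ref{thm:main} remains true with a suitable lattice in place of $\Lambda_d$. For $d\ge3$, let $\Gamma\subseteq\R^{2d}$ be any lattice and let $0\neq g\in L^2(\R^d)$. Then the systems $\G(D_Ag,\Gamma)$, $A\in\GL$, have neither a common Bessel bound nor a common positive lower frame bound.
\end{theorem}

\begin{theorem}\label{thm:chirp}
Let $d\ge1$ and $0\ne g\in L^2(\R^d)$. There is no set $\Lambda\subseteq\R^{2d}$ on which the windows $e^{\pi i t\cdot St}D_Ag(t)$, with $A\in\GL$ and $S$ real symmetric, generate frames with common bounds.
\end{theorem}

Since all dilations are treated alike, the dilation may also change from one atom to the next. Following the terminology of \cite[Section 18.4]{Ho}, we call a map $B:\R^d\to\GL$ {\bf slowly varying} if
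\begin{equation}\label{eq:slow}
\big\|B(\eta)^{-1}B\big(\eta+B(\eta)v\big)-I\big\|\le\tfrac14|v|\qquad\text{for all }\eta\in\R^d,\ |v|\le2 .
\end{equation}
The associated {\bf wave packets} are
\[
\psi^B_{(x,\xi)}=\pi(x,\xi)D_{B(\xi)^{-T}}\,g .
\]
Wavelets, curvelets and wave atoms arise in this way; see Example~\ref{ex:packets}.

\begin{theorem}\label{thm:packets}
Let $\hat g$ be smooth and supported in the unit ball, with $\hat g(0)\ne0$. There are $\delta_0,a,b>0$, depending only on $d$ and $g$, such that for every slowly varying $B$ and every $0<\delta\le\delta_0$, the family $\{\delta^d\psi^B_\lambda\}_{\lambda\in\delta\Lambda_d}$ is a frame with bounds $a,b$.
\end{theorem}

The general discretization theory of continuous frames \cite{FR} chooses the sampling set according to the transform. In Theorem~\ref{thm:packets} one set serves for all $B$.

\section{Dilation density and stable sampling}\label{sec:density}

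The maps $\widetilde A$ preserve the quadratic form $q(x,\xi)=x\cdot\xi$. This form decides how close together two points can be brought.

\begin{proposition}\label{prop:orbit}
For every $z\in\R^{2d}$ we have $\inf_{A}|\widetilde Az|^2=2|q(z)|$.
\end{proposition}

\begin{proof}
We have $|\widetilde Az|^2\ge2|q(\widetilde Az)|=2|q(z)|$. Let $z=(x,\xi)$.

If $q(z)\ne0$, then $\R^d=\R x\oplus\xi^\perp$. Choose $A$ with $Ax=|q(z)|^{1/2}e_1$ and $A\xi^\perp=e_1^\perp$. Then $A^{-T}\xi=\pm|q(z)|^{1/2}e_1$, and equality holds.

If $q(z)=0$, let $A$ be multiplication by $\tau$ on $\R x$ and by $\tau^{-1}$ on $x^\perp$. Then $\widetilde Az=\tau z$, and we let $\tau\to0$.
\end{proof}

The next three propositions concern a single window. They are standard, and we include the proofs because the uniformity of the constants matters. The first follows \cite{CDH}, and the second is the oscillation method of \cite{FG}.

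\begin{proposition}\label{prop:necessary}
Let $0\ne g\in L^2(\R^d)$, and suppose that $\G(g,\Gamma)$ has Bessel bound $b$. Then every closed unit cube contains at most $N=N(g,b)$ points of $\Gamma$. If $\G(g,\Gamma)$ also has lower frame bound $a>0$, then $\Gamma$ meets every ball of radius $R=R(g,a,b)$.
\end{proposition}

\begin{proof}
Choose $r>0$ such that $|V_gg(v)|\ge\|g\|^2/2$ for $|v|\le r$. The Bessel inequality for $f=\pi(z)g$ shows that at most $4b/\|g\|^2$ points of $\Gamma$ lie within distance $r$ of $z$. This proves the first claim.

Suppose that $\Gamma$ misses the ball of radius $R$ about $z$. Taking $f=\pi(z)\varphi$ and using \eqref{eq:tail}, we obtain
\[
a\le\sum_{\lambda\in\Gamma}|V_\varphi g(z-\lambda)|^2\le N\int_{|v|\ge R-\sqrt{2d}}(V_\varphi g)^\sharp(v)^2\,dv .
\]
By Lemma~\ref{lem:stft}(1), the right side tends to zero as $R\to\infty$.
\end{proof}

\begin{proposition}\label{prop:frame}
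Let $g\in S_0(\R^d)$ with $\|g\|=1$, and let $\omega(h)$ be as in Lemma~\ref{lem:stft}(3). Suppose that $\tau>0$ and
\[
a\le\tau h^{-2d}\,\#(\Gamma\cap Q_h(z))\le b\qquad\text{for all }z .
\]
Then for all $f\in L^2(\R^d)$,
\[
\sqrt a\,(1-\omega(h))\|f\|\le\Big(\tau\sum_{\lambda\in\Gamma}|V_gf(\lambda)|^2\Big)^{1/2}\le\sqrt b\,(1+\omega(h))\|f\| .
\]
\end{proposition}

\begin{proof}
Tile $\R^{2d}$ by cubes of side $h$, and apply Lemma~\ref{lem:compare} with $c_\lambda=V_gf(\lambda)$, $F=V_gf$ and $\Omega=\Omega_hf$.
\end{proof}

\begin{proposition}\label{prop:riesz}
Let $g\in S_0(\R^d)$ with $\|g\|=1$, and let $0<\epsilon<1$. There is $s>0$ such that $\G(g,\Gamma)$ is a Riesz sequence with bounds $1-\epsilon$, $1+\epsilon$ whenever distinct points of $\Gamma$ are at distance at least $s$.
\end{proposition}

\begin{proof}
The entries of the Gram matrix have modulus $|V_gg(\mu-\lambda)|$, and its diagonal entries are $1$. Let $s>\sqrt{2d}$, so that a closed unit cube contains at most one point of $\Gamma$. By \eqref{eq:tail}, the off-diagonal entries in any row or column have absolute sum at most
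\[
\int_{|v|\ge s-\sqrt{2d}}(V_gg)^\sharp(v)\,dv .
\]
By Lemma~\ref{lem:stft}(2), this is at most $\epsilon$ for large $s$. Schur's test completes the proof.
\end{proof}

We can now translate Question~\ref{q} into geometry.

\begin{theorem}\label{thm:char}
For $\Lambda\subseteq\R^{2d}$ the following are equivalent.

\smallskip
\noindent (1) $0<D_*^-(\Lambda)\le D_*^+(\Lambda)<\infty$.

\noindent (2) For every nonzero $g\in S_0(\R^d)$, the set $\delta\Lambda$ is dilation stable for $g$ for all sufficiently small $\delta>0$.

\noindent (3) Some set $\delta\Lambda$, $\delta>0$, is dilation stable for some $g\in L^2(\R^d)$.
\end{theorem}

\begin{proof}
Assume (1), normalize $g$, and fix $h$ with $\omega(h)<1$. For small $\delta$, every set $\widetilde A\delta\Lambda$ has between $1$ and $N(\delta)$ points in each cube $Q_h(z)$. So (2) follows from \eqref{eq:cov} and Proposition~\ref{prop:frame}. Clearly (2) implies (3). Finally, (3) implies (1) by \eqref{eq:cov}, Proposition~\ref{prop:necessary} and Remark~\ref{rem:density}.
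\end{proof}

The two examples below show how much lattices can do. For $\alpha=m+n\sqrt2$ we write $\alpha'=m-n\sqrt2$.

\begin{example}\label{ex:one}
On the lattice $\Gamma_1=\{(\alpha,\alpha'):\alpha\in\Z[\sqrt2]\}\subseteq\R^2$, the form $q=\alpha\alpha'$ is a nonzero integer except at the origin. This property is lost in products. On $\Gamma_1\times\Gamma_1$ we have $q=\alpha\alpha'+\beta\beta'$, which vanishes for $\alpha=1$ and $\beta=1+\sqrt2$.
\end{example}

\begin{example}\label{ex:two}
In dimension two this can be repaired by using the norm form of a quaternion division algebra. Let
\[
\Gamma_2=\big\{\big((\alpha,\beta),(\alpha',-3\beta')\big):\alpha,\beta\in\Z[\sqrt2]\big\}\subseteq\R^4 .
\]
Here $q=\alpha\alpha'-3\beta\beta'\in\Z$. Since $2$ is not a square modulo $3$, the integer $\alpha\alpha'$ is divisible by $3$ only if $\alpha$ is. Hence $q=0$ forces first $\alpha$, and then $\beta$, to be divisible by $3$. By descent, $q$ vanishes only at the origin.
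\end{example}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:chirp}}\label{sec:proofs}

We lift $\Lambda_d$ to a lattice of twice the dimension. Give $\R^{2d}\times\C^d$ its standard real inner product, and put
\[
L=\{(\sigma_1u,\sigma_2u,\sigma_3u):u\in\Z[\theta]^d\}.
\]
We write its elements as $(z,w)$, with $z\in\R^{2d}$ and $w\in\C^d$. The coordinate $z$ determines $u$, because $\sigma_1$ is injective.

\begin{lemma}\label{lem:norm}
The set $L$ is a lattice of covolume $V=(16\sqrt2)^d$. If $L^*$ denotes its dual lattice, then
\begin{align}
|q(z)|\,|w|^2&\ge1&&\text{for all nonzero }(z,w)\in L,\label{eq:norm}\\
|q(z)|\,|w|^2&\ge2^{-10}&&\text{for all nonzero }(z,w)\in L^*.\label{eq:dualnorm}
\end{align}
\end{lemma}

\begin{proof}
Write $u=\alpha+\theta\beta$ with $\alpha,\beta\in\Z[\sqrt2]^d$. Since $(i\theta)^2=-\sqrt2$,
\[
\sigma_1u=\alpha+\theta\beta,\qquad\sigma_2u=\alpha-\theta\beta,\qquad\sigma_3u=\alpha'+i\theta\beta'.
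\]
In each coordinate, $(\alpha,\alpha')$ ranges over a planar lattice of covolume $2\sqrt2$, and $\theta(\beta,\beta')$ ranges over one of covolume $4$. The map $(s,t)\mapsto(s+t,s-t)$ doubles areas. So $L$ is a lattice of covolume $(16\sqrt2)^d$.

The number $q(z)=|\alpha|^2-\sqrt2\,|\beta|^2$ belongs to $\Z[\sqrt2]$, and its conjugate is
\[
|\alpha'|^2+\sqrt2\,|\beta'|^2=|w|^2 .
\]
This conjugate is positive if $u\ne0$. Hence $q(z)|w|^2$ is a nonzero rational integer, which proves \eqref{eq:norm}.

For $u,v\in\Q(\theta)^d$, the trace from $\Q(\theta)$ to $\Q$ satisfies
\[
\operatorname{Tr}(u\cdot v)=\sigma_1u\cdot\sigma_1v+\sigma_2u\cdot\sigma_2v+2\operatorname{Re}(\sigma_3u\cdot\sigma_3v),
\]
where the dot is bilinear. The trace form is nondegenerate. Therefore $L^*$ consists of the vectors $(\sigma_1v,\sigma_2v,2\,\overline{\sigma_3v})$ for which $\operatorname{Tr}(u\cdot v)\in\Z$ for all $u\in\Z[\theta]^d$. If $c=\sum_{j=0}^3c_j\theta^j$ is a coordinate of such a vector $v$, then
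\[
\operatorname{Tr}c=4c_0,\qquad\operatorname{Tr}(\theta^{4-j}c)=8c_j\quad(j=1,2,3).
\]
Thus $8v\in\Z[\theta]^d$. Applying \eqref{eq:norm} to $8v$ gives $64|q(z)|\cdot16|w|^2\ge1$, which is \eqref{eq:dualnorm}.
\end{proof}

Inequality \eqref{eq:norm} will separate the points of $\Lambda_d$, and \eqref{eq:dualnorm} makes them evenly distributed. This use of the dual lattice is familiar from the theory of admissible lattices \cite{Sk}.

\begin{proposition}\label{prop:equi}
We have $D_*(\Lambda_d)=1$.
\end{proposition}

\begin{proof}
Let $L_A=\{(\widetilde Az,w):(z,w)\in L\}$. This lattice has covolume $V$, and its dual is $L_A^*=\{(\widetilde A^{-T}z,w):(z,w)\in L^*\}$. The map $\widetilde A^{-T}$ also preserves $q$, and $|\zeta|^2\ge2|q(\zeta)|$ for every $\zeta$. So \eqref{eq:dualnorm} gives
\begin{equation}\label{eq:hyperbolic}
|\zeta|\,|w|\ge\tfrac1{32}\qquad\text{for all nonzero }(\zeta,w)\in L_A^* .
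\end{equation}
In particular, distinct points of $L_A^*$ are at distance at least $1/4$, whatever $A$ is.

Let $F\in C_c^\infty(\R^{2d})$, $\chi\in C_c^\infty(\C^d)$, $R\ge1$ and $z_0\in\R^{2d}$. By the Poisson summation formula,
\[
\frac1{R^{2d}}\sum_{(z,w)\in L_A}F\Big(\frac{z-z_0}R\Big)\chi(w)
=\frac1V\sum_{(\zeta,w)\in L_A^*}e^{-2\pi i\zeta\cdot z_0}\,\hat F(R\zeta)\,\hat\chi(w).
\]
By \eqref{eq:hyperbolic}, each term with $(\zeta,w)\ne0$ satisfies
\[
|\hat F(R\zeta)\hat\chi(w)|\le\frac{C}{\big((1+R|\zeta|)(1+|w|)\big)^{4d+2}}\le\frac{32\,C}{R\,(1+|\zeta|+|w|)^{4d+1}},
\]
where $C$ depends only on $F$ and $\chi$. The sum of $(1+|\zeta|+|w|)^{-4d-1}$ over a $\frac14$-separated subset of $\R^{4d}$ is bounded by a constant depending only on $d$. Hence
\begin{equation}\label{eq:poisson}
\frac1{R^{2d}}\sum_{(z,w)\in L_A}F\Big(\frac{z-z_0}R\Big)\chi(w)=\frac1V\int F\int\chi+O(1/R),
\end{equation}
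uniformly in $A$ and $z_0$.

Let $W$ be the closed ball of radius $r_d$ in $\C^d$. Choose smooth compactly supported functions with
\[
0\le F^-\le1_{Q_1(0)}\le F^+,\qquad0\le\chi^-\le1_W\le\chi^+ .
\]
The quantity $R^{-2d}\#(\widetilde A\Lambda_d\cap Q_R(z_0))$ lies between the left sides of \eqref{eq:poisson} for $(F^-,\chi^-)$ and for $(F^+,\chi^+)$. The integrals of $F^\pm$ and $\chi^\pm$ can be taken arbitrarily close to $1$ and to $\operatorname{vol}W=V$, respectively. The proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:main}

Choose $h>0$ and $0<\eta<1$ so small that $\omega(h)<1$ and
\[
(1-\eta)(1-\omega(h))^2\ge1-\epsilon,\qquad(1+\eta)(1+\omega(h))^2\le1+\epsilon .
\]
Apply Proposition~\ref{prop:equi} with $R=h/\delta$. For all sufficiently small $\delta$, and all $A$ and $z$, it gives
\[
1-\eta\le\delta^{2d}h^{-2d}\,\#\big(\widetilde A^{-1}\delta\Lambda_d\cap Q_h(z)\big)\le1+\eta .
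\]
Now (1) follows from \eqref{eq:cov} and Proposition~\ref{prop:frame} with $\tau=\delta^{2d}$.

For a positive integer $m$, split $\Lambda_d$ into at most $m^{4d}$ parts according to the class of $u$ modulo $m\Z[\theta]^d$. Let $\lambda\ne\mu$ belong to the same part. Then $(\lambda-\mu,w)\in mL$ for some $w$ with $|w|\le2r_d$. By \eqref{eq:norm},
\[
|q(\lambda-\mu)|\ge\frac{m^4}{4r_d^2}.
\]
By Proposition~\ref{prop:orbit}, the distance between $\widetilde A^{-1}\delta\lambda$ and $\widetilde A^{-1}\delta\mu$ is at least $\delta m^2/(\sqrt2\,r_d)$ for every $A$. We apply Proposition~\ref{prop:riesz} and \eqref{eq:cov}. Taking $m=1$ and $\delta$ large gives (2). Fixing $\delta$ and taking $m$ large gives (3). \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:danzer}}

Let $\mathbb B$ be the unit ball of $\R^d$. By John's theorem, there is $A\in\GL$ with $\mathbb B\subseteq AK\subseteq\sqrt d\,\mathbb B$. Since $\widetilde A(K\times K^\circ)=AK\times(AK)^\circ$, we have
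\[
\mathbb B\times d^{-1/2}\mathbb B\ \subseteq\ \widetilde A(K\times K^\circ)\ \subseteq\ \sqrt d\,\mathbb B\times\mathbb B .
\]
So this body contains $Q_{1/d}(0)$ and is contained in $Q_{3\sqrt d}(0)$. Fix a sufficiently small $t$. By Proposition~\ref{prop:equi}, every set $\widetilde At\Lambda_d$ meets each translate of the first cube and has a uniformly bounded number of points in each translate of the second. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:lattice}}

Let $d\le2$, and let $\Gamma$ be the lattice $\Gamma_d$ of Example~\ref{ex:one} or~\ref{ex:two}, rescaled to have covolume one. Then $|q|\ge c>0$ on $\Gamma\setminus\{0\}$. By Proposition~\ref{prop:orbit}, the lattices $\widetilde A\Gamma$ have no nonzero vector shorter than $\sqrt{2c}$.

By Minkowski's second theorem \cite{Ca}, each of these lattices contains $2d$ linearly independent vectors of uniformly bounded length. Their Voronoi cells therefore have uniformly bounded diameter, so
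\[
\#(\widetilde A\Gamma\cap Q_R(z))=R^{2d}+O(R^{2d-1})
\]
uniformly in $A$ and $z$. Thus $D_*(\Gamma)=1$. The argument of Section~\ref{sub:main} now applies, with the cosets of $m\Gamma$ as the parts.

Next let $d\ge3$. We use two theorems on a nondegenerate indefinite real quadratic form in $n$ variables.
\begin{itemize}
\item If $n\ge5$ and the form is a multiple of a rational form, then it vanishes at a nonzero integer vector (A.~Meyer; see \cite[Chapter IV]{Se}).
\item If $n\ge3$ and the form is not a multiple of a rational form, then it takes arbitrarily small absolute values at nonzero integer vectors (Margulis \cite{Ma}).
\end{itemize}
Since $q$ has $2d\ge6$ variables, the infimum of $|q|$ over the nonzero vectors of any lattice in $\R^{2d}$ is zero.

By Proposition~\ref{prop:orbit}, the lattices $\widetilde A\Gamma$ contain arbitrarily short nonzero vectors. Hence they have unboundedly many points in a unit cube. By Proposition~\ref{prop:necessary} and \eqref{eq:cov}, there is no common Bessel bound.

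The same reasoning applies to the dual lattice. Given $\tau>0$, we find $A$ such that the dual of $\Gamma'=\widetilde A\Gamma$ contains a vector $\zeta$ with $0<|\zeta|\le\tau$. The set
\[
E=\{z\in\R^{2d}:\operatorname{dist}(\zeta\cdot z,\Z)\ge1/4\}
\]
is $\Gamma'$-periodic and occupies half of a fundamental domain. Moreover, $|z|\ge1/(4\tau)$ on $E$. Suppose that $a$ is a lower frame bound for $\G(g,\Gamma')$. Apply the lower frame inequality to $\pi(z)g$ and integrate over $E/\Gamma'$. This gives
\[
\tfrac12\,a\,\|g\|^2\operatorname{covol}(\Gamma)\le\int_E|V_gg|^2\le\int_{|z|\ge1/(4\tau)}|V_gg|^2 .
\]
The right side tends to zero with $\tau$, so there is no common lower bound. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:chirp}}

Suppose that such a set $\Lambda$ exists. The unitary operator $f\mapsto e^{\pi it\cdot St}D_Af(t)$ conjugates $\pi(z)$ to a unimodular multiple of $\pi(Pz)$, where
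\[
P(x,\xi)=(Ax,\ A^{-T}\xi+SAx).
\]
These maps $P$ form the stabilizer of $\{0\}\times\R^d$ in the symplectic group. By Proposition~\ref{prop:necessary}, there are $N$ and $R$ such that every set $P\Lambda$ has at most $N$ points in each unit ball and meets each ball of radius $R$.

The orthogonal symplectic matrices act transitively on Lagrangian subspaces. Hence every symplectic matrix $M$ has the form $OP$ with $O$ orthogonal. So the two properties hold for $M\Lambda$ for every symplectic $M$.

We finish with the inductive argument of \cite{SSW}, using symplectic maps only. We claim that for all $k\ge1$ and $0<\tau<1$, some set $M\Lambda$ has $k$ points in a ball of radius $\tau$. This is clear for $k=1$.

Suppose that $M\Lambda$ has $k$ points within distance $\tau$ of $c$. There is a further point $p\in M\Lambda$ with $1\le|p-c|\le2R+1$. Let $e=(p-c)/|p-c|$, and let $J(x,\xi)=(\xi,-x)$. Define $M'$ by
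\[
M'e=\tau^{1/2}e,\qquad M'Je=\tau^{-1/2}Je,
\]
and let $M'$ be the identity on the orthogonal complement of $e$ and $Je$. Then $M'$ is symplectic and $\|M'\|=\tau^{-1/2}$. It maps all $k+1$ points into the ball of radius $(2R+1)\tau^{1/2}$ about $M'c$. Since $\tau$ was arbitrary, the claim follows. For $k=N+1$ it gives a contradiction. \hfill$\square$

\section{Wave packets and the proof of Theorem~\ref{thm:packets}}\label{sec:packets}

We first check that the familiar transforms satisfy \eqref{eq:slow}.

\begin{example}\label{ex:packets}
Let $0\le\alpha\le\beta\le1$ and $\rho=(1+|\xi|^2)^{1/2}$. Let $P_\xi$ be the orthogonal projection onto $\R\xi$, and put
\[
B(\xi)=\kappa\big(\rho^\beta P_\xi+\rho^\alpha(I-P_\xi)\big).
\]
This map is smooth, also at $\xi=0$. Differentiating in the radial and tangential directions gives
\[
\|B(\xi)^{-1}\partial_wB(\xi)\|\le C\kappa\,|B(\xi)^{-1}w|.
\]
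Therefore $T(s)=B(\eta)^{-1}B(\eta+sB(\eta)v)$ satisfies $\|T'\|\le C\kappa\|T\|\,\|T^{-1}\|\,|v|$, with $T(0)=I$. Hence \eqref{eq:slow} holds when $\kappa$ is small.

The pairs $(\alpha,\beta)=(0,0)$, $(1,1)$, $(\frac12,1)$ and $(\frac12,\frac12)$ give the scalings of Gabor atoms, wavelets, curvelets \cite{CD} and wave atoms \cite{DY}, respectively.
\end{example}

Write $\gamma=\hat g$, and define
\[
m_B(\omega)=\int_{\R^d}\big|\gamma\big(B(\eta)^{-1}(\omega-\eta)\big)\big|^2\,\frac{d\eta}{|\det B(\eta)|}.
\]
By Plancherel's theorem, $\int m_B|\hat f|^2=\int|\langle f,\psi^B_z\rangle|^2\,dz$. Theorem~\ref{thm:packets} is a consequence of the following more precise result.

\begin{theorem}\label{thm:packets2}
Let $g$ be as in Theorem~\ref{thm:packets}. For all slowly varying $B$ we have $c\le m_B\le C$, where $c,C>0$ depend only on $d$ and $g$. For every $\epsilon>0$ there is $\delta_0=\delta_0(d,g,\epsilon)>0$ such that
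\[
\Big|\,\delta^{2d}\sum_{\lambda\in\delta\Lambda_d}|\langle f,\psi^B_\lambda\rangle|^2-\int m_B|\hat f|^2\,\Big|\le\epsilon\|f\|^2
\]
for all slowly varying $B$, all $0<\delta\le\delta_0$ and all $f\in L^2(\R^d)$.
\end{theorem}

\begin{proof}
All constants in this proof depend only on $d$ and $g$. Note that \eqref{eq:slow} makes $B$ continuous. Put $d\nu(\eta)=|\det B(\eta)|^{-1}d\eta$.

\smallskip
\noindent{\it Step 1: The weight $m_B$.}
Suppose that $\xi=\eta+B(\eta)v$ with $|v|\le2$. Then $T=B(\eta)^{-1}B(\xi)$ satisfies $\|T-I\|\le\frac12$, and $\eta=\xi-B(\xi)T^{-1}v$. Hence
\begin{equation}\label{eq:swap}
|B(\xi)^{-1}(\eta-\xi)|\le2|v|,\qquad2^{-d}\le|\det T|\le2^d .
\end{equation}
It follows that
\begin{equation}\label{eq:overlap}
\nu\{\eta:|B(\eta)^{-1}(\xi-\eta)|\le2\}\le C\qquad\text{for every }\xi .
\end{equation}
In particular $m_B\le C$.

Now fix $\xi$ and substitute $\eta=\xi+B(\xi)u$. For $|u|\le1$, condition \eqref{eq:slow} gives
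\begin{equation}\label{eq:local}
B(\eta)^{-1}(\xi-\eta)=-u+O(|u|^2),\qquad d\nu(\eta)=(1+O(|u|))\,du .
\end{equation}
Since $\gamma(0)\ne0$, a small ball of values of $u$ already gives $m_B(\xi)\ge c$.

\smallskip
\noindent{\it Step 2: An approximate partition of unity.}
Let $h>0$ be small, let $I_h=[-h/2,h/2)^d$, and put
\[
M(\xi)=h^{-d}\,\nu\{\eta:B(\eta)^{-1}(\xi-\eta)\in I_h\}.
\]
By \eqref{eq:swap}, only points with $|u|\le Ch$ contribute. By \eqref{eq:local}, the contributing set of $u$ lies between two centered cubes of sides $h(1-Ch)$ and $h(1+Ch)$. Thus
\begin{equation}\label{eq:M}
M(\xi)=1+O(h),\qquad\text{uniformly in }\xi\text{ and }B .
\end{equation}

Write $c_\lambda=\langle f,\psi^B_\lambda\rangle$ for $\lambda=(x,\xi)\in\delta\Lambda_d$. Let $\Gamma(\eta)$ be the set of these $\lambda$ for which $B(\eta)^{-1}(\xi-\eta)\in I_h$, and let
\[
S(\eta)=\delta^{2d}h^{-d}\sum_{\lambda\in\Gamma(\eta)}|c_\lambda|^2 .
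\]
By Tonelli's theorem,
\begin{equation}\label{eq:tonelli}
\delta^{2d}\sum_{\lambda=(x,\xi)\in\delta\Lambda_d}M(\xi)|c_\lambda|^2=\int S(\eta)\,d\nu(\eta).
\end{equation}

\noindent{\it Step 3: A single block.}
Fix $\eta$ and write $B_0=B(\eta)$. To $\lambda=(x,\xi)$ we attach
\[
y_\lambda=B_0^Tx,\qquad v_\lambda=B_0^{-1}(\xi-\eta),\qquad T_\lambda=B_0^{-1}B(\xi).
\]
The points $(y_\lambda,v_\lambda)$ form a translate of $\widetilde A\delta\Lambda_d$ with $A=B_0^T$. By Proposition~\ref{prop:equi}, there is $\delta_0$, depending only on $d$ and $h$, such that for $\delta\le\delta_0$ every cube $Q_h(z)$ contains between $(1-h)(h/\delta)^{2d}$ and $(1+h)(h/\delta)^{2d}$ of these points. This is the only property of $\Lambda_d$ that we use.

Define $f_\eta$ and $k$ by
\[
\hat f_\eta(u)=|\det B_0|^{1/2}\hat f(\eta+B_0u)\,1_{\{|u|\le2\}},\qquad\hat k=\bar\gamma .
\]
For $\lambda\in\Gamma(\eta)$ we have $|v_\lambda|\le Ch$ and $\|T_\lambda-I\|\le Ch$. So the function $u\mapsto\gamma(T_\lambda^{-1}(u-v_\lambda))$ is supported in $|u|\le2$. Plancherel's theorem and the substitution $\omega=\eta+B_0u$ give
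\[
|c_\lambda|=\Big|\int\hat f_\eta(u)\,|\det T_\lambda|^{-1/2}\,\overline{\gamma(T_\lambda^{-1}(u-v_\lambda))}\,e^{2\pi iy_\lambda\cdot u}\,du\Big|=|(f_\eta*k_\lambda)(y_\lambda)|,
\]
where
\[
k_\lambda(y)=|\det T_\lambda|^{1/2}e^{2\pi iy\cdot v_\lambda}k(T_\lambda^Ty).
\]
Put $p(y)=(1+|y|)^{-d-1}$. Since $k$ is a Schwartz function, we have $|k_\lambda(y')-k(y)|\le Ch\,p(y)$ whenever $|y-y'|_\infty\le h$. Therefore
\[
\big|\,|c_\lambda|-|(f_\eta*k)(y)|\,\big|\le Ch\,(|f_\eta|*p)(y)\qquad\text{if }|y-y_\lambda|_\infty\le h .
\]
By Young's inequality, the right side has $L^2$ norm at most $Ch\|f_\eta\|$.

Tile $\R^d$ by translates of $I_h$, and assign each $\lambda\in\Gamma(\eta)$ to the tile containing $y_\lambda$. Apply Lemma~\ref{lem:compare} with $\tau=\delta^{2d}h^{-d}$, $a=1-h$ and $b=1+h$. As $\|f_\eta*k\|\le C\|f_\eta\|$, we obtain
\begin{equation}\label{eq:block}
\big|S(\eta)-\|f_\eta*k\|^2\big|\le Ch\|f_\eta\|^2 .
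\end{equation}

\noindent{\it Step 4: Adding the blocks.}
Changing variables back to $\omega$ and using \eqref{eq:overlap}, we find
\[
\int\|f_\eta*k\|^2\,d\nu(\eta)=\int m_B|\hat f|^2,\qquad\int\|f_\eta\|^2\,d\nu(\eta)\le C\|f\|^2 .
\]
By \eqref{eq:block}, the two sides of \eqref{eq:tonelli} differ from $\int m_B|\hat f|^2$ by at most $Ch\|f\|^2$. Since $m_B\le C$, estimate \eqref{eq:M} lets us remove the factor $M(\xi)$ at the cost of another error $Ch\|f\|^2$. Choosing $h$ small in terms of $\epsilon$ completes the proof.
\end{proof}

\section{Appendix}

For a continuous function $F$ on $\R^{2d}$, let
\[
F^\sharp(z)=\sup_{|u|_\infty\le1}|F(z+u)|.
\]
Suppose that $\Gamma$ has at most $N$ points in every closed unit cube. Integrating over the unit cubes centered at the points of $\Gamma$ gives, for $p=1,2$,
\begin{equation}\label{eq:tail}
\sum_{\lambda\in\Gamma,\ |\lambda|\ge R}|F(\lambda)|^p\le N\int_{|v|\ge R-\sqrt{2d}}F^\sharp(v)^p\,dv .
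\end{equation}
The hypothesis is unchanged when $\Gamma$ is translated or replaced by $-\Gamma$.

The following estimates are well known; compare \cite{FG,G}.

\begin{lemma}\label{lem:stft}
(1) If $g\in L^2(\R^d)$, then $(V_\varphi g)^\sharp\in L^2(\R^{2d})$.

\noindent (2) If $g\in S_0(\R^d)$, then $(V_\varphi g)^\sharp$ and $(V_gg)^\sharp$ belong to $L^1(\R^{2d})$.

\noindent (3) If $g\in S_0(\R^d)$, there are numbers $\omega(h)$, tending to $0$ as $h\to0$, such that for all $f\in L^2(\R^d)$ and $0<h\le1$ the function
\[
\Omega_hf(z)=\sup_{|u|_\infty\le h}\big|\,|V_gf(z+u)|-|V_gf(z)|\,\big|
\]
satisfies $\|\Omega_hf\|\le\omega(h)\|f\|$.
\end{lemma}

\begin{proof}
The map $V_\varphi$ is an isometry, and $|V_\varphi(\pi(z)k)(v)|=|V_\varphi k(v-z)|$. Hence, for $f,k\in L^2(\R^d)$,
\begin{equation}\label{eq:repro}
|V_kf(z)|\le\int|V_\varphi f(v)|\,|V_\varphi k(v-z)|\,dv .
\end{equation}
The same inequality follows with $(V_kf)^\sharp$ on the left and $(V_\varphi k)^\sharp$ on the right.

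Take $f=g$ and $k=\varphi$. Since $|V_\varphi\varphi(v)|=e^{-\pi|v|^2/2}$, Young's inequality gives (1) and the first part of (2). Taking $f=k=g$ then gives the second part of (2).

For (3), put $k_u=\pi(u)g-g$ and $\rho_h=\sup_{|u|_\infty\le h}|V_\varphi k_u|$. Since $|V_gf(z+u)|=|V_{\pi(u)g}f(z)|$, inequality \eqref{eq:repro} yields
\[
\Omega_hf(z)\le\int|V_\varphi f(v)|\,\rho_h(v-z)\,dv .
\]
So we may take $\omega(h)=\|\rho_h\|_{L^1}$. We have $\rho_h\le2(V_\varphi g)^\sharp$, and also $\rho_h\le\sup_{|u|_\infty\le h}\|k_u\|$, which tends to zero with $h$. By dominated convergence, $\omega(h)\to0$.
\end{proof}

The last lemma compares a sum with an integral.

\begin{lemma}\label{lem:compare}
Let $\{Y_j\}$ be a countable partition of $\R^n$ into sets of finite positive measure $|Y_j|$. Let $\{\Gamma_j\}$ be disjoint finite index sets with
\[
a\le\tau\,\frac{\#\Gamma_j}{|Y_j|}\le b\qquad\text{for all }j,
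\]
where $a,b,\tau>0$. Suppose that $F,\Omega\in L^2(\R^n)$ and that the numbers $c_\lambda$ satisfy
\[
\big|\,|c_\lambda|-|F(y)|\,\big|\le\Omega(y)\qquad\text{for }\lambda\in\Gamma_j,\ y\in Y_j .
\]
Then
\[
\sqrt a\,\big(\|F\|-\|\Omega\|\big)\le\Big(\tau\sum_j\sum_{\lambda\in\Gamma_j}|c_\lambda|^2\Big)^{1/2}\le\sqrt b\,\big(\|F\|+\|\Omega\|\big).
\]
\end{lemma}

\begin{proof}
For $\lambda\in\Gamma_j$ we have $(|F|-\Omega)_+\le|c_\lambda|\le|F|+\Omega$ on $Y_j$. Squaring, averaging over $Y_j$ and summing over $\lambda$ gives
\[
a\int_{Y_j}(|F|-\Omega)_+^2\le\tau\sum_{\lambda\in\Gamma_j}|c_\lambda|^2\le b\int_{Y_j}(|F|+\Omega)^2 .
\]
Now sum over $j$ and use the triangle inequality, noting that $|F|\le(|F|-\Omega)_++\Omega$.
\end{proof}

\end{document}
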